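\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{thmtools,thm-restate}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hw}{\widehat{w}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Diag}{Diag}

\title{Computing Lewis weights to high precision\\ using a trace recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Gribling, Sidford, and Zhang (2026) that $O(p^2\log(m/\eps))$ leverage score computations yield $\eps$-estimates of the $\ell_p$-Lewis weights of $A\in\R^{m\times n}$ for $p\ge4$. The proof treats their own iteration, for every $p>2$ and every step size up to $2/p$. The largest step gives the stronger bound $O(p\log(mp/\eps))$, which Padmanabhan (2026) proved for a different iteration. The inequalities of Jensen and Bernoulli show that the iterates stay feasible for the convex program of Cohen and Peng. H\"older's inequality then gives a linear recursion for a trace, and this trace bounds the spectral error directly. The proof uses no determinants, divergences, or derivatives. We also show that if the original, smaller step size is kept, then the bound needs a factor $p$ inside the logarithm.
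\end{abstract}

\section{Introduction}

The \emph{$\ell_p$-Lewis weights} of a matrix $A\in\R^{m\times n}$ record how much each row matters to the norm $x\mapsto\|Ax\|_p$~\cite{Lew78}. They give sampling probabilities for $\ell_p$ subspace embeddings~\cite{CP15} and weights for barriers in linear programming~\cite{LS19}.

Throughout, $A$ is \emph{non-degenerate}: it has rank $n$ and its rows $a_1^\top,\dots,a_m^\top$ are nonzero. Its \emph{leverage scores} are $\sigma(A)_i\coloneqq a_i^\top(A^\top A)^{-1}a_i$. They form the diagonal of an orthogonal projection of rank $n$, so they lie in $(0,1]$ and sum to $n$. A \emph{leverage score computation} is an exact evaluation of $\sigma(DA)$ for one positive diagonal matrix $D$.

\begin{definition}[Lewis weights and estimates]\label{def:lewis}
The vector $\sigma_p(A)$ of $\ell_p$-Lewis weights is the unique~\cite{Lew78,CP15} solution $w\in\R^m_{>0}$ of $w=\sigma(\Diag(w)^{\frac12-\frac1p}A)$. For $0<\eps<1$, a vector $\hw$ is an \emph{$\eps$-estimate} of it if $|\hw_i/w_i-1|\le\eps$ for all $i\in[m]$.
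\end{definition}

For $p>2$ these weights have a geometric description. Cohen and Peng~\cite{CP15} showed that $\sigma_p(A)_i=(a_i^\top Ma_i)^{p/2}$, where $M$ solves
\begin{equation}\label{eq:program}
\max_{M\succ0}\ \det M\quad\text{s.t.}\quad\sum_{i\in[m]}(a_i^\top Ma_i)^{p/2}\le n .
\end{equation}
Several very simple iterations are now known to approximate the weights quickly. This paper is about their analysis:
\begin{center}
\emph{How little is needed to prove that\\ a few leverage score computations give an $\eps$-estimate of $\sigma_p(A)$?}
\end{center}
Our answer uses the constraint in \eqref{eq:program} and never uses its objective.

\subsection{Prior work}

For $p<4$, Cohen and Peng~\cite{CP15} gave an iteration that contracts the largest multiplicative error. For $p\ge4$ that argument fails. The first high-precision method in this range whose number of leverage score computations is only logarithmic in the dimensions is due to Fazel, Lee, Padmanabhan, and Sidford~\cite{FLPS22}. It needs $O(p^3\log(mp/\eps))$ of them.

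The main theorem of Gribling, Sidford, and Zhang~\cite[Theorem~1]{GSZ26} states that for all $p>2$ this number can be reduced to
\begin{equation}\label{eq:gsz}
O\big(p^2\log(mp\alpha_p/\eps)\big),\qquad\text{where }\alpha_p\coloneqq\tfrac{2}{p-2}.
\end{equation}
For $p\ge4$ this is $O(p^2\log(m/\eps))$. They interpret their iteration as Bregman gradient descent on a penalized form of \eqref{eq:program}. Their proof develops a local version of relative smoothness, maintains a coordinatewise bound on the iterates, controls a Hessian along each step, and turns a small Bregman divergence into a spectral estimate.

Three later papers improve the dependence on $p$. Song~\cite{Son26} takes the same gradient step with step size $1/p$, controls the Hessian through a fourth-moment operator, and adds an accelerated second phase. Padmanabhan~\cite{Pad26} and Chu and Li~\cite{CL26} study a different iteration, $w\mapsto\sigma(\Diag(w)^{\frac12-\frac1p}A)$, which appears in the thesis of Lee~\cite{Lee16}. Chu and Li analyze it as mirror descent on a surrogate objective.

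Padmanabhan's proof is the simplest earlier one that we know. It combines the Jensen, Cauchy--Schwarz, and H\"older inequalities to show that each step contracts the Kullback--Leibler (KL) divergence from $\sigma_p(A)$ by the factor $1-2/p$. A second stage passes from small divergence to spectral closeness of the reweighted Gram matrices, from which the estimates are read off. That paper also reports an independent proof of the KL contraction by Li Chen, based on the Ball--Barthe inequality.

\subsection{Our results}

We analyze the iteration of \cite[Algorithm~1]{GSZ26}, with the same starting point and the same output rule, and leave its step size $1/L$ as a parameter. It starts at $v^{(0)}=\mathbf 1$ and, writing $V^{(t)}=\Diag(v^{(t)})$, repeats
\begin{equation}\label{eq:update}
\boxed{\quad v^{(t+1)}_i=\Big(1-\frac1L\Big)v^{(t)}_i+\frac1L\Big(a_i^\top(A^\top V^{(t)}A)^{-1}a_i\Big)^{\frac p2-1},\qquad\forall i\in[m].\quad}
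\end{equation}
After $T$ steps it returns $\hw_i=(a_i^\top(A^\top V^{(T)}A)^{-1}a_i)^{p/2}$; see Algorithm~\ref{alg:main}.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Let $p>2$, $0<\eps<1$, $L\ge p/2$, and $T\ge2L\log(p\sqrt m/\eps)$. Then Algorithm~\ref{alg:main} returns an $\eps$-estimate of $\sigma_p(A)$ using $T+1$ leverage score computations. In particular, $\lceil p\log(p\sqrt m/\eps)\rceil$ iterations suffice when $L=p/2$.
\end{restatable}

Since $\log p\le p$ and $p\alpha_p>2$, the case $L=p/2$ proves the bound \eqref{eq:gsz} for every $p>2$. It also matches the stronger bound of \cite{Pad26}. We claim no improvement on the best known rates (see Table~\ref{tab:summary}); the contribution is the proof.

\begin{table}[ht]
\small\centering
\begin{tabular}{lll}
\hline
Leverage score computations & Analysis & Reference\\ \hline\hline
$O(p^3\log(mp/\eps))$ & descent with a rounding condition & \cite{FLPS22}\\
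$O(p^2\log(m/\eps))$ (see Theorem~\ref{thm:lower}) & local relative smoothness & \cite{GSZ26}\\
$O(p\log(mp)+\sqrt p\log(1/\eps))$ & fourth moments and acceleration & \cite{Son26}\\
$O(p\log(mp/\eps))$ & KL contraction, then conversion & \cite{Pad26}\\
$O(p\log(np\log(m/n)/\eps))$ & mirror descent on a surrogate & \cite{CL26}\\ \hline
$O(p\log(mp/\eps))$ & trace recursion & Theorem~\ref{thm:main}\\ \hline
\end{tabular}
\caption{Bounds for computing $\eps$-estimates when $p\ge4$.}
\label{tab:summary}
\end{table}

Theorem~\ref{thm:main} also covers the value $L=32p\max\{1,\frac{p-2}2\}$ chosen in \cite{GSZ26}, for which it gives $O(p^2\log(mp/\eps))$ iterations. The number of iterations prescribed there is at least $4L\log(4m/\eps)$, so their exact parameters are valid whenever $p\le16m^{3/2}/\eps$. For unbounded $p$, the extra $p$ inside the logarithm cannot be removed.

\begin{restatable}{theorem}{thmlower}\label{thm:lower}
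Let $A\in\R^{3\times2}$ have rows $(1,1)$, $(1,-1)$, and $(1,0)$, and let $p>2$ and $L\ge p/2$. If Algorithm~\ref{alg:main} returns a $\frac12$-estimate of $\sigma_p(A)$, then $T\ge(L-1)\log(p/28)$.
\end{restatable}

With the step size of \cite{GSZ26}, this instance takes $\Omega(p^2\log p)$ iterations, while \eqref{eq:gsz} allows $O(p^2)$. So their theorem needs one of two small corrections: a longer step, or a factor $p$ inside the logarithm.\footnote{In the arXiv version, the last display in the proof of \cite[Theorem~1]{GSZ26} omits the exponent $(p-2)/2$ on a ratio of quadratic forms.} Theorem~\ref{thm:main} proves both corrected statements. We do not revisit the other results of \cite{GSZ26}, which concern a second algorithm and weaker notions of approximation.

\subsection{Approach}

Put $q=p/2$ and $H_t=A^\top V^{(t)}A$. When $n=1$ and $L=q$, the update \eqref{eq:update} becomes
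\[
H_{t+1}=\Big(1-\frac1q\Big)H_t+\frac1q\,S\,H_t^{1-q},\qquad\text{where }S=\sum_{i\in[m]}|a_i|^p .
\]
This is Newton's method for the $q$-th root of $S$. It is classical that a step of this method never lands below the root, wherever it starts. In the language of \eqref{eq:program}, this says that $M=H_{t+1}^{-1}$ satisfies the constraint. Our main observation, Lemma~\ref{lem:feasible}, is that the same holds in every dimension.

Convergence follows quickly. Let $H_*^{-1}$ be the solution of \eqref{eq:program}. Feasibility and H\"older's inequality give
\[
\tr(H_t^{-1}H_*)\le n\qquad\text{and}\qquad\tr(H_*^{-1}H_{t+1})-n\le\Big(1-\frac1L\Big)\big(\tr(H_*^{-1}H_t)-n\big).
\]
A positive definite matrix is close to the identity if neither its trace nor the trace of its inverse is much larger than $n$. Hence $H_t$ is soon spectrally close to $H_*$.

The saving over \cite{GSZ26,Pad26} comes from the choice of the quantity that contracts. It is linear in $H_t$, and the update is an average, so no smoothness estimate is needed. It is also already a bound on the spectral error. Thus there is no divergence to contract and no second stage that converts a divergence into a spectral bound.

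Several ingredients are borrowed. The iteration, the bound $\sum_i\sigma_p(A)_i^{2/p}\le m$ at the starting point, and the reading of estimates from a spectral approximation are all in \cite{GSZ26}; the case $L=1$ of the iteration is that of \cite{CP15}. A step size of order $1/p$ was used in \cite{Son26}. The H\"older step, Lemma~\ref{lem:holder}, is the standard trace duality behind Lewis's theorem, and a version of it is part of the proof in \cite{Pad26}. To our knowledge, Lemma~\ref{lem:feasible} and the trace recursion that it enables are new.

\subsection{Preliminaries: paper organization and notation}

Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:lower}, which that proof does not use, proves Theorem~\ref{thm:lower}.

\paragraph{General notation.}
Logarithms are natural, $\|\cdot\|$ is the Euclidean norm, and $H\succ0$ means that $H$ is a symmetric positive definite $n\times n$ matrix. Sums over $i$ run over $[m]$ and sums over $j$ run over $[n]$.

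\paragraph{Lewis weight notation.}
Fix $q\coloneqq p/2>1$. For $H\succ0$ define
\[
\tau_i(H)\coloneqq a_i^\top H^{-1}a_i\qquad\text{and}\qquad B(H)\coloneqq\sum_i\tau_i(H)^{q-1}a_ia_i^\top\succ0 .
\]
We call $H\succ0$ \emph{feasible} if $\sum_i\tau_i(H)^q\le n$.

\section{Analysis based on a trace recursion}\label{sec:main}

In this section we prove the main theorem. With the notation above, the matrices $H_t=A^\top V^{(t)}A$ obey
\begin{equation}\label{eq:matrix}
H_0=A^\top A,\qquad H_{t+1}=\Big(1-\frac1L\Big)H_t+\frac1L\,B(H_t).
\end{equation}
Since $\tau_i(H_t)=\sigma\big((V^{(t)})^{1/2}A\big)_i/v_i^{(t)}$, each of the vectors $\tau(H_0),\dots,\tau(H_T)$ costs one leverage score computation.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{The iteration of \cite{GSZ26} with step size $1/L$}\label{alg:main}
\KwIn{non-degenerate $A\in\R^{m\times n}$, $p=2q>2$, $L\ge q$, number of iterations $T$}
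$v^{(0)}\leftarrow\mathbf 1$\;
\For{$t=0,1,\dots,T-1$}{
$v_i^{(t+1)}\leftarrow(1-\frac1L)\,v_i^{(t)}+\frac1L\,\tau_i(A^\top V^{(t)}A)^{q-1}$ for all $i\in[m]$\;
}
\Return{$\hw$ with $\hw_i=\tau_i(A^\top V^{(T)}A)^q$}
\end{algorithm}

\thmmain*

The first lemma says that a step of size $1/q$ always ends at a feasible matrix.

\begin{lemma}\label{lem:feasible}
For every $H\succ0$, the matrix $H^+\coloneqq(1-\frac1q)H+\frac1qB(H)$ is feasible.
\end{lemma}

\begin{proof}
Let $b_i=H^{-1/2}a_i$, $C=\sum_i\|b_i\|^{2q-2}b_ib_i^\top$, and $K=I+\frac1q(C-I)\succ0$. Then $H^+=H^{1/2}KH^{1/2}$, so $\tau_i(H^+)=b_i^\top K^{-1}b_i$. For a unit vector $u$, Jensen's inequality in an eigenbasis of $K$ gives $(u^\top K^{-1}u)^q\le u^\top K^{-q}u$. Apply this to $u=b_i/\|b_i\|$, and let $\mu_1,\dots,\mu_n>0$ be the eigenvalues of $C$:
\[
\sum_i\tau_i(H^+)^q\;\le\;\sum_i\|b_i\|^{2q-2}\,b_i^\top K^{-q}b_i\;=\;\tr(K^{-q}C)\;=\;\sum_j\frac{\mu_j}{\big(1+\frac{\mu_j-1}{q}\big)^q}\;\le\;n .
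\]
The last step is Bernoulli's inequality, $(1+\frac{\mu-1}q)^q\ge\mu$.
\end{proof}

\begin{lemma}\label{lem:holder}
If $G$ and $H$ are feasible, then $\tr(G^{-1}B(H))\le n$.
\end{lemma}

\begin{proof}
The trace equals $\sum_i\tau_i(G)\,\tau_i(H)^{q-1}$, which is at most $n^{1/q}\,n^{1-1/q}$ by H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every $H_t$ is feasible. For $t=0$ this holds because $\sum_i\sigma(A)_i^q\le\sum_i\sigma(A)_i=n$. For $t\ge1$ and $L=q$ it is Lemma~\ref{lem:feasible}. (For $L>q$ use induction: $H_{t+1}$ is a convex combination of $H_t$ and $H_t^+$, and the feasible set is convex because $\tau_i(H)=\max_x\{2a_i^\top x-x^\top Hx\}$ is convex and positive.)

Let $w=\sigma_p(A)$ and $H_*=\sum_iw_i^{1-1/q}a_ia_i^\top$. Definition~\ref{def:lewis} says that $\tau_i(H_*)^q=w_i$, so $B(H_*)=H_*$. The $w_i$ are leverage scores, so $H_*$ is feasible and $\tr(H_*^{-1}H_0)=\sum_iw_i^{1/q}\le m$.

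Apply Lemma~\ref{lem:holder} to $H_t$ and $H_*$ in both orders:
\[
\tr(H_t^{-1}H_*)\le n\qquad\text{and}\qquad\tr\big(H_*^{-1}B(H_t)\big)\le n .
\]
The second inequality and \eqref{eq:matrix} give the recursion
\begin{equation}\label{eq:recursion}
\tr(H_*^{-1}H_{t+1})-n\le\Big(1-\frac1L\Big)\big(\tr(H_*^{-1}H_t)-n\big),
\end{equation}
and therefore $\tr(H_*^{-1}H_T)-n\le me^{-T/L}\le(\eps/p)^2$.

Let $e^{s_1},\dots,e^{s_n}$ be the eigenvalues of $X=H_*^{1/2}H_T^{-1}H_*^{1/2}$. Then
\begin{equation}\label{eq:spectral}
\sum_js_j^2\;\le\;\sum_j\big(e^{s_j}+e^{-s_j}-2\big)\;=\;\tr(H_T^{-1}H_*)+\tr(H_*^{-1}H_T)-2n\;\le\;(\eps/p)^2 .
\end{equation}
The ratio $\tau_i(H_T)/\tau_i(H_*)$ is the Rayleigh quotient of $X$ at $H_*^{-1/2}a_i$, so it lies in $[e^{-\eps/p},e^{\eps/p}]$. Its $q$-th power is $\hw_i/w_i$, which therefore lies in $[e^{-\eps/2},e^{\eps/2}]\subseteq[1-\eps,1+\eps]$.
\end{proof}

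\begin{remark}
The only fact about Lewis weights used above is that they exist, and the same argument proves this too. The recursion \eqref{eq:recursion} remains true with any iterate $H_k$ in place of $H_*$, and $\tr(H_k^{-1}H_0)=\sum_i\tau_i(H_k)\le m^{1-1/q}n^{1/q}\le m$. Hence $\tr(H_k^{-1}H_t)-n\le me^{-t/L}$ for all $k$ and $t$. Adding the same bound with $k$ and $t$ exchanged and arguing as in \eqref{eq:spectral} gives $e^{-\delta}H_k\preceq H_t\preceq e^{\delta}H_k$, where $\delta^2=m(e^{-k/L}+e^{-t/L})$. So $H_t$ converges to some $H_\infty\succ0$. By \eqref{eq:matrix} we have $B(H_\infty)=H_\infty$, and then $w_i=\tau_i(H_\infty)^q$ solves the equation in Definition~\ref{def:lewis}. The solution is unique because the proof of Theorem~\ref{thm:main} shows that $\hw$ tends to every solution as $T\to\infty$.
\end{remark}

\section{A lower bound for the iteration}\label{sec:lower}

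In this section we show that the term $L\log p$ in Theorem~\ref{thm:main} is necessary. The output raises $\tau_i$ to the power $p/2$, so $\tau_i$ must be accurate to within $O(1/p)$. But the initial weight of an unimportant row can shrink only by the factor $1-1/L$ in each step.

\thmlower*

\begin{proof}
For $v=(x,x,y)$ with $x,y>0$, we have $H=A^\top\Diag(v)A=\Diag(2x+y,\,2x)$. Thus
\begin{equation}\label{eq:ratio}
\tau_1(H)=\tau_2(H)\qquad\text{and}\qquad R(H)\coloneqq\frac{\tau_1(H)}{\tau_3(H)}=2+\frac{y}{2x}.
\end{equation}
By induction, every iterate has the form $v^{(t)}=(x_t,x_t,y_t)$. Feasibility of $H_t$ gives $2\tau_1(H_t)^q\le2$, so $x_t\le1$ for all $t$ by \eqref{eq:update}. Also $y_T\ge(1-1/L)^T\ge e^{-T/(L-1)}$. Therefore
\[
R(H_T)\ge2+\tfrac12e^{-T/(L-1)} .
\]

By Theorem~\ref{thm:main}, $w=\sigma_p(A)$ is the limit of the outputs, so $w_1=w_2$. Hence \eqref{eq:ratio} applies to $H_*$, with $y/x=(w_3/w_1)^{1-1/q}=R(H_*)^{1-q}$. It gives first $R(H_*)\ge2$ and then $R(H_*)\le2+2^{-q}\le2+1/q$.

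If $\hw$ is a $\frac12$-estimate, then $R(H_T)^q=\hw_1/\hw_3\le3w_1/w_3=3R(H_*)^q$. It follows that
\[
R(H_T)\le3^{1/q}R(H_*)\le\Big(1+\frac2q\Big)\Big(2+\frac1q\Big)\le2+\frac7q .
\]
Comparing the two bounds on $R(H_T)$ gives $e^{-T/(L-1)}\le14/q=28/p$.
\end{proof}

\section{Conclusion}

The iteration of Gribling, Sidford, and Zhang, run with step size $2/p$, shares a basic property with Newton's method for roots: every step lands on the feasible side. Given this property, H\"older's inequality and the linearity of the trace prove convergence. The argument yields their bound on the number of leverage score computations for all $p>2$, the later bound $O(p\log(mp/\eps))$, and the existence and uniqueness of the weights.

\end{document}
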